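# Difference-in-Differences with Misclassified Switchers and No Validation Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies Difference-in-Differences (DiD) designs in which a binary treatment can switch on and off and is misclassified, in both directions, in every period. Treatment effects may be heterogeneous and dynamic, and no validation sample, external instrument or second report is available. We show that, when errors are nondifferential in trends, the Parallel Trends assumption already used in these designs generically point identifies the event-study effects of true switchers. If all units share the same error rates, four periods are necessary and sufficient. If each unit has its own error rates, drawn independently of treatment from an unknown distribution, seven periods suffice for all effects before the last period, although errors may then be arbitrarily persistent. This second result fails when treated and untreated stayers have identical trends. We also cover period-specific error rates, and provide a root-$n$ consistent estimator and a specification test for the first two models.

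## 1 Introduction

Many treatments studied with Difference-in-Differences (DiD) are reversible. Workers join and leave unions, households enter and exit welfare programs, and laws are enacted and repealed. The estimators of de Chaisemartin and D'Haultfœuille (2020, 2024, 2025) handle such designs by comparing *switchers* with *stayers* who had the same initial treatment. They allow for arbitrary heterogeneous and dynamic effects, but they require the researcher to know who switched.

This requirement has been recognized as a serious obstacle since Freeman (1984). True switches are rare, so even a small error rate makes most recorded switches spurious. Card (1996) corrects for this using error rates from a validation study. In their own union application, de Chaisemartin and D'Haultfœuille (2020) recode switches that are reversed after one year. To our knowledge, it has remained open whether the effects of true switchers are identified from the panel alone when effects are unrestricted. The question is harder still when the same respondents misreport repeatedly, as they do in the data of Bollinger and David (2005). In this paper, we answer it affirmatively in both cases.

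Our starting point is an idea of Augustin, Gutknecht and Liu (2025). They impose Parallel Trends (PT) on treated as well as untreated outcomes, and recover an unobserved share of misclassified units by comparing a contaminated cell with both benchmarks. In their staggered design, errors occur only just before recorded adoption, so both benchmark groups are observed. In our problem every cell is contaminated. We therefore construct the two benchmarks from the reports, using signed weights that depend on candidate error rates. We then show that only the true rates make both constructed benchmarks satisfy PT.

The paper makes three contributions. First, it determines how many periods are needed when error rates are common to all units. Four periods generically identify both rates and all event-study effects. Three periods suffice on one open set of models, which contains the textbook model with a constant effect and a persistent Markov treatment, and fail on another. With five or more periods, the rates may also change freely over time.

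As a second and main contribution, we allow each unit to have its own false positive and false negative rate, with an unknown joint distribution. Errors are then dependent at all lags, and reports from other periods are no longer valid instruments. Nevertheless, seven or more periods generically identify all effects before the last period. We show that the exclusion of the last period cannot be removed. We also show that the two benchmarks must have different trends.

As a third contribution, we turn the identifying restrictions into an asymptotically normal estimator and a moment based specification test. The test replaces the usual pre-trend test, which misclassification invalidates.

The paper relates to three strands of the literature. The first is DiD with a mismeasured treatment. With two periods, Denteh and Kédagni (2022) obtain bounds from a known limit on misclassification or from several data sources. Negi and Negi (2025) obtain point identification from one-sided errors, a parametric model and an exclusion restriction, and Botosaru and Gutierrez (2018) use a proxy. We use none of this outside information, at the price of a longer panel.

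The second strand is measurement error in panels. Using other periods' reports as instruments goes back to Griliches and Hausman (1986). The closest antecedent is Jakubson (1986), who estimates a misclassification process jointly with the coefficient of a linear fixed-effects regression. Hu and Shum (2012) rely on a Markov structure. We impose neither a common coefficient nor a Markov structure.

The third strand is misclassified regressors in general. Mahajan (2006) and Hu (2008) exclude an instrument from the outcome equation, and Lewbel (2007) requires that it leave the average effect unchanged. Future treatment satisfies neither condition here, because switchers may decide whether to switch back on the basis of their gains. Recent work on machine-generated labels uses external error rates (Christensen, Gonçalves and Perron, 2026), audits (Farahat, 2026), or at least three labels of the same variable (Egami and Shin, 2026). We have a single report of each period's treatment.

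Section 2 sets up the model. Section 3 illustrates the bias and derives moment equalities. Section 4 contains the identification results, Section 5 turns to estimation and testing, and Section 6 concludes. Proofs are collected in Section 7.

## 2 Setup

We add misclassification to the framework of de Chaisemartin and D'Haultfœuille (2025). A unit is followed for $T\ge2$ periods. Its true treatment path $D^*=(D_1^*,\dots,D_T^*)\in\{0,1\}^T$ is latent. We observe a reported path $D\in\{0,1\}^T$ and outcomes $Y=(Y_1,\dots,Y_T)$.

Write $\Delta Y_t=Y_t-Y_{t-1}$ and $\Delta Y=(\Delta Y_2,\dots,\Delta Y_T)^\top$. Let $F$ be the first period with $D_t^*\ne D_1^*$, with $F=T+1$ if there is none. For a path $x$ and a set of periods $S$, put $x_S=\prod_{s\in S}x_s$, with $x_\emptyset=1$.

**Assumption 1 (No Anticipation).** *There are integrable potential outcomes $Y_t(x_1,\dots,x_t)$, and $Y_t=Y_t(D_1^*,\dots,D_t^*)$.*

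**Assumption 2 (Parallel Trends).** *For each $t\ge2$ and $d\in\{0,1\}$ there is a constant $\mu_{t,d}$ such that, on $\{D_1^*=d\}$,*
$$\mathrm E[Y_t(d,\dots,d)-Y_{t-1}(d,\dots,d)\mid D^*]=\mu_{t,d}.$$

**Assumption 3 (Non-Absorbing Design).** *$\pi(x):=\Pr(D^*=x)>0$ for every $x\in\{0,1\}^T$.*

**Assumption 4 (Misclassification).** *Each unit has unobserved reporting probabilities $(P,Q)$, with $0\le P\le Q\le1$ and $\Pr(P<Q)>0$, such that:*

1. *$(P,Q)$ is independent of $D^*$.*
2. *Given $(D^*,P,Q)$, the reports $D_1,\dots,D_T$ are independent, and $\Pr(D_t=1\mid D^*,P,Q)=P+(Q-P)D_t^*$.*
3. *$\mathrm E[\Delta Y\mid D^*,D]=\mathrm E[\Delta Y\mid D^*]$.*

Assumption 2 is the status-quo PT condition of de Chaisemartin and D'Haultfœuille (2025). It restricts one potential outcome path per unit and leaves treatment effects free.

In Assumption 4, $P$ is the false positive rate and $1-Q$ the false negative rate. Some units may always report correctly while others always deny treatment. Errors may depend on outcome levels, but by part 3 they carry no further information on mean trends. We call the general model the *unit-specific model*, and the case of nonrandom $(P,Q)$ the *common-rate model*.

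The parameters of interest are the event-study effects of true switchers,
$$\theta_{f,t,d}:=\mathrm E[Y_t-Y_t(d,\dots,d)\mid D_1^*=d,\ F=f],\qquad 2\le f\le t\le T.\tag{1}$$
A *structure* is a joint law of the latent and observed variables that satisfies the assumptions. A parameter is *identified* at a structure if it takes the same value at every structure of the model with the same law of $(Y,D)$.

To define genericity, let $\nu_t(x)=\mathrm E[\Delta Y_t\,1\{D^*=x\}]$. If $x_1=\dots=x_t$, then $\nu_t(x)=\mu_{t,x_1}\pi(x)$. All other $\nu_t(x)$ are unrestricted. Let $\eta$ collect $\pi$, the $\mu_{t,d}$ and the unrestricted $\nu_t(x)$. It ranges over an open subset of the affine space defined by $\sum_x\pi(x)=1$. A property holds *generically* if it holds outside the zero set of a nonzero polynomial on that space. It then holds on an open, dense set of full Lebesgue measure. Our exceptional sets do not depend on the law of $(P,Q)$.

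## 3 Bias Analysis

### 3.1 A Stylized Example

Suppose treatment has a constant, purely contemporaneous effect $\tau$, and untreated trends are common to all paths. Let $D^*$ be a stationary symmetric Markov chain with switching probability $\lambda\in(0,1/2)$, and let $P=1-Q=\varepsilon\in(0,1/2)$. As in Freeman (1984), Bayes' rule gives
$$\mathrm E[\Delta Y_2\mid D_1=0,D_2=1]-\mathrm E[\Delta Y_2\mid D_1=D_2=0]=\tau\,\frac{\lambda(1-2\varepsilon)}{\lambda(1-2\varepsilon)^2+2\varepsilon(1-\varepsilon)}.$$
With $\lambda=\varepsilon=0.05$, the DiD estimand is about one third of $\tau$.

Misclassification also creates a pre-trend. Let $f_{00j}=\Pr(D_1=D_2=0,D_3=j)$. The mean of $\Delta Y_2$ among units reporting $(0,0,1)$ exceeds that among units reporting $(0,0,0)$ by
$$\frac{\tau}{2}\,\lambda(1-2\lambda)\,\varepsilon(1-\varepsilon)(1-2\varepsilon)\left(\frac1{f_{001}}+\frac1{f_{000}}\right).$$
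This is nonzero whenever $\tau\ne0$, although PT holds. Such spurious pre-trends are our source of information on the error rates.

### 3.2 Corrected Indicators

With common rates, $(D_t-P)/(Q-P)$ is conditionally unbiased for $D_t^*$, as in randomized response (Warner, 1965). Hence, for every function $g$,
$$\mathrm E[(\Delta Y_2-\mu_{2,0})(Q-D_1)(Q-D_2)\,g(D_3,\dots,D_T)]=0,$$
$$\mathrm E[(\Delta Y_2-\mu_{2,1})(D_1-P)(D_2-P)\,g(D_3,\dots,D_T)]=0.$$
Heuristically, untreated stayers reveal the false negative rate and treated stayers reveal the false positive rate.

Unit-specific rates call for a more general correction. Let $p,q$ be indeterminates and $\delta=q-p$. A *weighting* is a linear functional $\omega$ on the real polynomials in $(p,q)$ of degree at most $T$, with $\omega[1]=1$. We use three kinds:

- the true moments, $m[g]=\mathrm E[g(P,Q)]$;
- the evaluations, $e_{a,b}[g]=g(a,b)$ for real $a,b$;
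- the error-free weighting, $\iota=e_{0,1}$.

We identify each function $h$ on $\{0,1\}^T$ with its multilinear polynomial and define
$$C_\omega h(x):=\omega\big[h(p+\delta x_1,\dots,p+\delta x_T)\big].\tag{2}$$
Then $C_\iota h=h$ and $C_mh(D^*)=\mathrm E[h(D)\mid D^*]$. As with binomial mixtures (Lord, 1965), only finitely many moments of $(P,Q)$ matter.

For $t\ge 2$ and $S\subseteq\{t+1,\dots,T\}$, define the stayer and switcher indicators
$$h_{t,d,S}(x)=1\{x_1=\dots=x_t=d\}\,x_S,\qquad \bar h_{f,d}(x)=1\{x_1=\dots=x_{f-1}=d\ne x_f\}.$$
For a weighting $\omega$ and candidate trends $u=(u_{t,d})$, consider the moment equalities
$$\mathrm E\big[(\Delta Y_t-u_{t,d})\,C_\omega h_{t,d,S}(D)\big]=0.\tag{3}$$
They involve observed variables only.

**Proposition 1 (Corrected Indicators).** *Suppose Assumptions 1–4 hold. There is a weighting $\omega^\circ$ such that*
$$\mathrm E[C_{\omega^\circ}h(D)\mid D^*]=h(D^*)\quad\text{for every }h.$$
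*It satisfies $\omega^\circ[\delta^j]=1/m[\delta^j]>0$. For each $k\le T$, the restrictions of $\omega^\circ$ and $m$ to degree at most $k$ determine each other. The pair $(\omega^\circ,\mu)$ solves (3) for all $(t,d,S)$, and*
$$\theta_{f,t,d}=\frac{\mathrm E[(Y_t-Y_{f-1})\,C_{\omega^\circ}\bar h_{f,d}(D)]}{\mathrm E[C_{\omega^\circ}\bar h_{f,d}(D)]}-\sum_{s=f}^t\mu_{s,d}.\tag{4}$$
*In the common-rate model, $\omega^\circ=e_{a,b}$ with $a=-P/(Q-P)$ and $b=(1-P)/(Q-P)$.*

Any two structures with the same law of $(Y,D)$ yield solutions of the same equations (3). To prove identification, it is therefore enough to show that the solution is unique. The denominator in (4) equals $\Pr(D_1^*=d,F=f)$, so the weights needed to aggregate the effects are recovered as well.

## 4 Identification of the Effects of True Switchers

The first two results rest on how the switch between periods 1 and 2 relates to later treatment. Write $\mu_d=\mu_{2,d}$ and $J=D_1^*+D_2^*$. For $A\subseteq\{3,\dots,T\}$, let
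$$v(A):=\mathrm E\Big[\big(1\{J=0\},\ 1\{J=2\},\ 1\{J=1\},\ \Delta Y_2\,1\{J=1\}\big)^\top D_A^*\Big]\in\mathbb R^4.$$

### 4.1 Common Error Rates

Let $v_1,\dots,v_4$ be the four coordinates of $v$, each viewed as a vector indexed by $A$. For $T\ge3$ and two such vectors $y,z$, put $[y,z]=y(\emptyset)z(\{3\})-y(\{3\})z(\emptyset)$. Define the quadratic form
$$R(w_0,w_1)=[v_4-\mu_0v_3,v_1]\,w_0^2+\big((\mu_0-\mu_1)[v_1,v_2]+[v_4,v_3]\big)w_0w_1+[v_4-\mu_1v_3,v_2]\,w_1^2.\tag{5}$$

**Proposition 2 (Common Error Rates).** *In the common-rate model, suppose that either*

*(a) $v_1,\dots,v_4$ are linearly independent, or*

*(b) $T\ge3$ and $R$ is positive or negative definite.*

*Then $(\omega^\circ,\mu)$ is the only solution of (3) with $\omega=e_{a,b}$ and $a<b$. Consequently $P$, $Q$ and all $\theta_{f,t,d}$ are identified. Condition (a) holds generically if $T\ge4$.*

**Remark 1.** Condition (b) covers the textbook case. Suppose untreated trends are common, the effect is a contemporaneous constant $\tau\ne0$, and $D^*$ is Markov. Let $\pi_{ij}=\Pr(D_1^*=i,D_2^*=j)$ and $r_j=\Pr(D_3^*=1\mid D_2^*=j)$. Substitution in (5) gives
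$$R(w_0,w_1)=-\tau(r_1-r_0)\big(\pi_{00}\pi_{01}w_0^2+2\pi_{01}\pi_{10}w_0w_1+\pi_{10}\pi_{11}w_1^2\big).$$
This form is definite if $r_0\ne r_1$ and $D_1^*$ and $D_2^*$ are positively correlated.

### 4.2 Unit-Specific Error Rates

We now leave the distribution of $(P,Q)$ unspecified. For $B\subseteq\{1,\dots,T\}$, let $N_B=\sum_{s\in B}D_s^*$.

**Assumption 5 (Relevance).**

1. *The numbers $\mu_0$, $\mu_1$ and $\mathrm E[\Delta Y_2]$ are distinct.*
2. *The vectors $\big(1,\ v(\{s\})+v(\{s'\}),\ v(\{s,s'\})\big)$, for $3\le s<s'\le T$, span $\mathbb R^9$.*
3. *For each $k\in\{4,\dots,T-1\}$, zero is the only function $\gamma$ on $\{0,\dots,k\}$ such that $\mathrm E[\gamma(N_B)]=\mathrm E[\Delta Y_2\,\gamma(N_B)]=0$ for all $B\supseteq\{1,2\}$ with $|B|=k$.*

Part 1 separates the trends of the two benchmarks from each other and from the population trend. The benchmarks typically differ when the effect changes with calendar time or with exposure. Parts 2 and 3 are rank conditions on the relation between early switching and later treatment. None of the three involves the error rates.

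**Proposition 3 (Unit-Specific Error Rates).** *Let $T\ge7$ and suppose Assumptions 1–4 hold.*

*(i) Under Assumption 5, let $(\omega,u)$ solve (3) for all $(t,d,S)$ with $t+|S|\le T-1$, and let $\omega[\delta]>0$ and $\omega[\delta^2]>0$. Then $\omega=\omega^\circ$ up to degree $T-1$, and $u_{t,d}=\mu_{t,d}$ for $t\le T-1$. Consequently, all moments of $(P,Q)$ up to order $T-1$ and all $\theta_{f,t,d}$ with $t\le T-1$ are identified.*

*(ii) Assumption 5 holds generically.*

Heuristically, a later report $D_s$ is an invalid instrument because it reveals the unit's propensity to report treatment. A difference $D_s-D_{s'}$ of later reports removes that propensity and weights each unit by $Q-P$. Such differences identify the low-order moments of the error rates under this weighting, but they are silent about units with $P=Q$. Those units enter every reported cell with the population trend, and part 1 of Assumption 5 detects them. Higher moments then follow one order at a time.

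**Remark 2.** Part 2 of Assumption 5 fails if $D^*$ is exactly first-order Markov. In that case $v_3$ is a linear combination of $v_1$ and $v_2$, and Proposition 3 is silent. We also do not claim that seven is the smallest sufficient number of periods.

### 4.3 Period-Specific Error Rates

Error rates may instead change over time, for example after a survey redesign. In the *period-specific model*, $(P,Q)$ in Assumption 4 is replaced by constants $(P_t,Q_t)$ with $P_t<Q_t$.

**Proposition 4 (Period-Specific Error Rates).** *In the period-specific model with $T\ge5$, the rates $(P_t,Q_t)$ and the effects $\theta_{f,t,d}$ are generically identified for all $t\le T-2$.*

### 4.4 Limits of Identification

Call a structure *regular* if it meets two conditions. First, $\Delta Y-\mathrm E[\Delta Y\mid D^*]$ is standard normal and independent of $(D^*,D)$. Second, its error rates are interior: in the common-rate model $0<P<Q<1$, and in the unit-specific model $(P,Q)$ has a density that is bounded away from zero on some disc.

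The following failures concern the entire law of $(Y,D)$, so no other method can avoid them under Assumptions 1–4.

**Proposition 5 (Limits of Identification).** *Consider regular structures with a fixed law of $(P,Q)$.*

*(i) In the common-rate model with $T=2$, $\theta_{2,2,0}$ is not identified if it is nonzero.*

*(ii) In the common-rate model with $T=3$, $\theta_{2,2,0}$ is not identified on a nonempty open set of $\eta$.*

*(iii) In the unit-specific model with any $T$, suppose $\mu_{t,0}=\mu_{t,1}$ for all $t$. Then $\theta_{2,2,0}$ is not identified if it differs from $\theta_{2,2,1}$.*

*(iv) In the unit-specific model with any $T\ge3$, $\theta_{2,T,0}$ is generically not identified.*

By parts (i) and (ii), four periods are necessary for generic identification with common rates. Part (iv) shows that the horizon $T-1$ in Proposition 3 is sharp.

Part (iii) applies to a constant contemporaneous effect $\tau\neq0$ with common untreated trends, where $\theta_{2,2,0}=\tau=-\theta_{2,2,1}$. With persistent errors, a gap between the trends of the two benchmarks is thus essential.

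## 5 Estimation and Specification Test

We treat the two main models together. Let $\beta$ be the parameter vector, $\beta^\circ$ its true value, and $\psi(\beta)$ the vector of integrands in (3).

- In the common-rate model, $\beta=(a,b,u)$ with $\omega=e_{a,b}$, and all $(t,d,S)$ are used.
- In the unit-specific model, $\beta$ collects $\omega[p^i\delta^j]$ for $1\le i+j\le T-1$ and $u_{t,d}$ for $t\le T-1$. We use all $(t,d,S)$ with $t+|S|\le T-1$.

Let $\bar\psi$ be the sample mean of $\psi$. The two-step GMM estimator $\hat\beta$ minimizes $\bar\psi(\beta)^\top\hat\Omega^{-1}\bar\psi(\beta)$ over a set $\mathcal B$. Here $\hat\Omega$ is the sample variance of $\psi$ at a first-step minimizer of $\|\bar\psi\|$. Let $\hat\theta_{f,t,d}$ be the sample analogue of (4) at $\hat\beta$.

**Assumption 6 (Sampling).** *We observe $n$ i.i.d. units, $\mathrm E\|\Delta Y\|^2<\infty$, and $\mathrm{Var}(\Delta Y\mid D)$ is positive definite almost surely. The set $\mathcal B$ is compact, has $\beta^\circ$ in its interior, and satisfies $\omega[\delta]>0$ and $\omega[\delta^2]>0$ throughout.*

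**Proposition 6 (Asymptotic Distribution).** *Suppose Assumption 6 and the conditions of Proposition 2 or 3(i) hold. Then $G=\mathrm E[\partial\psi(\beta^\circ)/\partial\beta^\top]$ has full column rank and $\Omega=\mathrm{Var}(\psi(\beta^\circ))$ is nonsingular. For every effect identified by the respective proposition,*
$$\sqrt n\,(\hat\theta_{f,t,d}-\theta_{f,t,d})\xrightarrow{d}\mathcal N(0,\mathrm E[\varphi^2]),$$
*where*
$$\varphi=\frac{\big(Y_t-Y_{f-1}-\sum_{s=f}^t\mu_{s,d}-\theta_{f,t,d}\big)C_{\omega^\circ}\bar h_{f,d}(D)}{\Pr(D_1^*=d,F=f)}-\nabla^\top(G^\top\Omega^{-1}G)^{-1}G^\top\Omega^{-1}\psi(\beta^\circ)$$
*and $\nabla$ is the gradient of the right side of (4) in $\beta$ at $\beta^\circ$. If $\dim\psi>\dim\beta$, then also*
$$n\,\bar\psi(\hat\beta)^\top\hat\Omega^{-1}\bar\psi(\hat\beta)\xrightarrow{d}\chi^2_{\dim\psi-\dim\beta}.$$

The last statistic tests whether misclassification can account for all observed pre-trends. With common rates and $T=4$, it has six degrees of freedom.

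**Remark 3.** The nonsingularity of $\Omega$ does not use the rank conditions. When these are in doubt, one can invert the test of (3) at fixed $\beta$, as in Stock and Wright (2000).

## 6 Conclusion

This paper shows that, in designs with a reversible treatment, PT for initially treated and initially untreated units generically identifies the effects of true switchers under unknown misclassification. Four periods are necessary and sufficient with common error rates. Seven suffice, for effects before the last period, with an arbitrary distribution of unit-specific rates.

The results maintain that errors are nondifferential in trends and that unit-specific rates are independent of the true path. We leave open the minimal number of periods in the unit-specific model and the finite-sample behavior of the estimator.

## 7 Appendix

### 7.1 Additional Quantities

For weightings $\sigma$ and $\omega$, define the weighting $\sigma\star\omega$ as follows. Given $g$, form $g(p'+\delta'p,\ p'+\delta'q)$ with $\delta'=q'-p'$. Then apply $\omega$ in $(p',q')$ and $\sigma$ in $(p,q)$. The right side of (2) is multilinear in $x$, so substitution gives $C_\sigma C_\omega=C_{\sigma\star\omega}$. By the binomial theorem,
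$$(\sigma\star\omega)[p^i\delta^j]=\sum_{r=0}^i\binom ir\,\sigma[p^r\delta^j]\;\omega[p^{i-r}\delta^{j+r}].\tag{6}$$
For each total degree $i+j$, this system is triangular in the values of $\omega$, with diagonal entries $\sigma[\delta^j]$. If these are all nonzero, then $\omega\mapsto\sigma\star\omega$ is a linear bijection in each degree.

Let $\xi$ be $1$ or any $\Delta Y_t$. Part 3 of Assumption 4 gives $\mathrm E[\xi g(D)]=\mathrm E[\xi\,\mathrm E[g(D)\mid D^*]]$. Parts 1 and 2 give $\mathrm E[g(D)\mid D^*]=C_mg(D^*)$. Therefore
$$\mathrm E[\xi\,C_\omega h(D)]=\mathrm E[\xi\,C_\ell h(D^*)],\qquad \ell:=m\star\omega.\tag{7}$$
The weighting $\ell$ describes the misclassification that remains after the correction. In particular, (3) is equivalent to
$$\mathrm E\big[(\Delta Y_t-u_{t,d})\,C_\ell h_{t,d,S}(D^*)\big]=0.\tag{8}$$

For $t=2$, write $u_d=u_{2,d}$. For $j=0,1,2$, define
$$X_{1,j}=p^{2-j}q^j,\qquad X_{0,j}=(1-p)^{2-j}(1-q)^j.$$
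Then $C_\ell h_{2,d,S}(D^*)=\ell\big[X_{d,J}\prod_{s\in S}(p+\delta D_s^*)\big]$. For a polynomial $g$, let
$$c_d(g)=\big((\mu_0-u_d)\,\ell[gX_{d,0}],\ \ (\mu_1-u_d)\,\ell[gX_{d,2}],\ \ -u_d\,\ell[gX_{d,1}],\ \ \ell[gX_{d,1}]\big)^\top.$$
Expand the product and apply Assumption 2 on $\{J=0\}$ and $\{J=2\}$. Equation (8) at $t=2$ becomes
$$\sum_{A\subseteq S}c_d\big(p^{|S|-|A|}\delta^{|A|}\big)^\top v(A)=0.\tag{9}$$

### 7.2 Proofs

**Proof of Proposition 1.** Assumption 4 gives $m[\delta^j]>0$ for all $j$. By (6), there is a unique $\omega^\circ$ with $m\star\omega^\circ=\iota$. It satisfies $C_mC_{\omega^\circ}h=h$ and $\omega^\circ[\delta^j]=1/m[\delta^j]$, and its restriction to degree at most $k$ depends only on that of $m$.

Conversely, the coefficient of $m[p^i\delta^j]$ in (6) is $\omega^\circ[\delta^{i+j}]\ne0$. Hence $m$ is recovered from $\omega^\circ$ by induction on $i$.

With $\ell=\iota$ and $u=\mu$, equation (8) follows from Assumptions 1 and 2. On $\{D_1^*=d,F=f\}$ we have $Y_{f-1}=Y_{f-1}(d,\dots,d)$. Assumption 2 then gives
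$$\theta_{f,t,d}=\mathrm E[Y_t-Y_{f-1}\mid D_1^*=d,F=f]-\sum_{s=f}^t\mu_{s,d},$$
and (7) yields (4). The last claim follows from $e_{P,Q}\star e_{a,b}=e_{a+(b-a)P,\;a+(b-a)Q}$. ∎

**Proof of Proposition 2.** If $\omega$ is an evaluation at an increasing pair, then so is $\ell=m\star\omega$. In this proof, write $\ell=e_{a,b}$ with $a<b$. We must show that $(a,b)=(0,1)$.

Here $c_d(g)=g(a,b)\,c_d(1)$. Since $b\ne a$, induction on $|S|$ shows that (9) holds for all $S$ if and only if $c_d(1)^\top v(A)=0$ for all $A$. Put $(w_0,w_1)=(a,b)$ for $d=1$ and $(w_0,w_1)=(1-a,1-b)$ for $d=0$. The condition reads
$$\mu_0w_0^2\,v_1+\mu_1w_1^2\,v_2+w_0w_1\,v_4=u_d\big(w_0^2\,v_1+w_1^2\,v_2+w_0w_1\,v_3\big).\tag{10}$$

Under (a), the coefficient of $v_4$ must vanish, so $w_0w_1=0$. Under (b), take the bracket $[\cdot,\cdot]$ of the left side of (10) with the vector in parentheses. It is zero by (10), and expanding it gives $w_0w_1R(w_0,w_1)$. Since $w_0\ne w_1$ and $R$ is definite, again $w_0w_1=0$.

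Thus $ab=(1-a)(1-b)=0$, and $a<b$ forces $(a,b)=(0,1)$. Hence $\ell=\iota$ and $\omega=\omega^\circ$. Equation (8) with $S=\emptyset$ and Assumption 3 then give $u=\mu$. Identification follows from Proposition 1.

For genericity, note that the minors of $(v_1,\dots,v_4)$ are polynomials in $\eta$. To show that such a polynomial is nonzero, we may evaluate it anywhere in the affine space, including at signed $\pi$. The moments $(\int x_A)_A$ of a signed measure on $\{0,1\}^{T-2}$ can be prescribed freely. So $v_1,\dots,v_4$ are unrestricted, apart from $v_1(\emptyset)+v_2(\emptyset)+v_3(\emptyset)=1$. They can be chosen independent when $2^{T-2}\ge4$. ∎

**Proof of Proposition 3.** (i) Let $\ell=m\star\omega$. By (6), $\ell[\delta]>0$ and $\ell[\delta^2]>0$. It suffices to show that $\ell=\iota$ up to degree $T-1$ and that the trends agree.

*Step 1: consequences of the rank condition.* For $S=\emptyset$, $S=\{s\}$ and $S=\{s,s'\}$, equation (9) reads
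$$c_d(1)^\top v(\emptyset)=0,\qquad c_d(p)^\top v(\emptyset)+c_d(\delta)^\top v(\{s\})=0,$$
$$c_d(p^2)^\top v(\emptyset)+c_d(p\delta)^\top\big(v(\{s\})+v(\{s'\})\big)+c_d(\delta^2)^\top v(\{s,s'\})=0.$$
Apply part 2 of Assumption 5 to the third equation, and to the sum of the second equation for $s$ and for $s'$. For both values of $d$, we obtain
$$c_d(\delta g)=0\ \text{ if }\deg g\le1,\qquad c_d(1)^\top v(\emptyset)=c_d(p)^\top v(\emptyset)=0.\tag{11}$$

*Step 2: multiples of $\delta$.* Let $\Lambda[g]=\ell[\delta g]$. The fourth coordinates in (11) give
$$\Lambda[g\,pq]=\Lambda[g\,(1-p)(1-q)]=0\qquad\text{if }\deg g\le1.$$
Since $(1-p)(1-q)-pq=1-p-q$, the functional $\Lambda$ vanishes on
$$pq,\qquad 1-p-q,\qquad p(1-p-q),\qquad q(1-p-q).$$
These are four independent elements of the six-dimensional space of polynomials of degree at most two. All four vanish at $(0,1)$ and $(1,0)$. Hence there are constants $\alpha_1,\alpha_2$ such that
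$$\Lambda[g]=\alpha_1\,g(0,1)+\alpha_2\,g(1,0)\qquad\text{if }\deg g\le2.\tag{12}$$
Now $\alpha_1+\alpha_2=\ell[\delta]>0$ and $\alpha_1-\alpha_2=\ell[\delta^2]>0$, so $\alpha_1>0$.

The second coordinate of $c_1(\delta)$ is $(\mu_1-u_1)\alpha_1$, and the first coordinate of $c_0(\delta)$ is $(\mu_0-u_0)\alpha_1$. Both vanish, so $u_d=\mu_d$. The first coordinate of $c_1(\delta)$ is then $(\mu_0-\mu_1)\alpha_2$. As $\mu_0\ne\mu_1$, we get $\alpha_2=0$.

*Step 3: all polynomials of degree at most three.* Let $\zeta=\ell-\alpha_1\iota$. By Step 2, $\zeta$ vanishes on multiples of $\delta$ of degree at most three. Each $X_{d,j}-X_{d,0}$ is a multiple of $\delta$. Hence $\zeta[gX_{d,j}]=\zeta[gX_{d,0}]$ for $g\in\{1,p\}$. For these $g$, (11) gives
$$0=\mathrm E\big[(\Delta Y_2-\mu_d)\,\ell[gX_{d,J}]\big]=\big(\mathrm E[\Delta Y_2]-\mu_d\big)\,\zeta[gX_{d,0}].$$
The term in $\iota$ drops out by Assumption 2, because $\iota[X_{d,J}]=1\{D_1^*=D_2^*=d\}$.

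By part 1 of Assumption 5, $\zeta$ therefore vanishes on $p^2$, $p^3$, $(1-p)^2$ and $p(1-p)^2$. These span the polynomials in $p$ of degree at most three. Every polynomial in $(p,q)$ is a polynomial in $p$ plus a multiple of $\delta$, with no increase in degree. So $\ell=\alpha_1\iota$ up to degree three. Finally, $\ell[1]=1$ gives $\alpha_1=1$.

*Step 4: higher degrees.* Let $4\le k\le T-1$, and suppose $\ell=\iota$ below degree $k$. Put $\gamma(j)=(\ell-\iota)[p^{k-j}q^j]$. Take $B=\{1,2\}\cup S$ with $|B|=k$. For both $d$, the polynomial $h_{2,d,S}$ equals $x_B$ plus terms of lower degree. Hence
$$C_\ell h_{2,d,S}(D^*)=h_{2,d,S}(D^*)+\gamma(N_B).$$
By (8) and Assumption 2, $\mathrm E[(\Delta Y_2-\mu_d)\gamma(N_B)]=0$ for $d=0,1$. As $\mu_0\ne\mu_1$, it follows that
$$\mathrm E[\gamma(N_B)]=\mathrm E[\Delta Y_2\,\gamma(N_B)]=0.$$
Part 3 of Assumption 5 gives $\gamma=0$, so $\ell=\iota$ in degree $k$.

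By induction, $\ell=\iota$ up to degree $T-1$. Equation (8) with $S=\emptyset$ then gives $u_{t,d}=\mu_{t,d}$ for $t\le T-1$. Since $\bar h_{f,d}$ has degree $f\le T-1$, the identification claims follow from Proposition 1.

(ii) Each condition in Assumption 5 holds wherever a suitable polynomial in $\eta$ is nonzero, and there are finitely many conditions. It is enough to exhibit, for each one separately, a point of the affine space at which it holds. Part 1 is immediate, because $\mu_0$, $\mu_1$ and the switchers' $\nu_2(x)$ are free.

For part 2, recall from the previous proof that the $v(A)$ with $A\ne\emptyset$ are free. Let $v(\{3\}),\dots,v(\{6\})$ be the unit vectors of $\mathbb R^4$, and let $v(\{7\})=0$. Consider the $10\times9$ matrix whose rows correspond to the pairs in $\{3,\dots,7\}$.

Suppose $\kappa_0+\kappa^\top(v(\{s\})+v(\{s'\}))=0$ for all these pairs. The pairs $\{s,7\}$ show that every entry of $\kappa$ equals $-\kappa_0$. The pair $\{3,4\}$ then gives $\kappa_0=0$. So the first five columns are independent. The last four columns are free and can be chosen to raise the rank to nine.

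For part 3, let $r=k-2\ge2$. Choose $H=\{s_0,\dots,s_r\}\subseteq\{3,\dots,T\}$, which is possible because $k\le T-1$. Put $B_i=(\{1,2\}\cup H)\setminus\{s_i\}$.

For $1\le j\le r$, the vectors in $\{0,1\}^H$ with exactly $j$ ones span $\mathbb R^H$. So for $1\le i\le r$ and $a,b\in\{0,1\}$ there is a signed measure $\sigma^{ab}_{j,i}$ on paths with two properties:

- It is supported on paths that start with $(a,b)$, have $j$ ones in $H$, and are zero elsewhere.
- It satisfies $\int x_{s_{i'}}\,d\sigma^{ab}_{j,i}=1\{i'=i\}$ for $0\le i'\le r$.

Let $N=a+b+j\le k$. On the support, $\gamma(N_{B_{i'}})=\gamma(N)+x_{s_{i'}}\big(\gamma(N-1)-\gamma(N)\big)$. Therefore
$$\int\big(\gamma(N_{B_{i'}})-\gamma(N_{B_0})\big)\,d\sigma^{ab}_{j,i}=1\{i'=i\}\big(\gamma(N-1)-\gamma(N)\big).$$

Take $\mu_0=\mu_1=0$ and $\nu_2=\sum_{j=1}^r\sigma^{01}_{j,j}$. Let $\pi$ be $\sigma^{00}_{1,1}+\sigma^{11}_{r,2}$ plus a point mass at the zero path that brings the total mass to one. The equations for $\nu_2$ give $\gamma(1)=\dots=\gamma(r+1)$. The equations for $\pi$ give $\gamma(0)=\gamma(1)$ and $\gamma(r+1)=\gamma(r+2)$. So $\gamma$ is constant, and $\int\gamma(N_{B_0})\,d\pi=0$ makes it zero. ∎

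**Proof of Proposition 4.** For $y\in\{0,1\}^t$, let $\boldsymbol\pi_y$ and $\boldsymbol\nu_y$ be the vectors with entries $\pi(y,z)$ and $\nu_t(y,z)$, indexed by $z\in\{0,1\}^{T-t}$. We require each of the following lists to be linearly independent:

- $\boldsymbol\pi_{00},\boldsymbol\pi_{11},\boldsymbol\pi_{01},\boldsymbol\pi_{10},\boldsymbol\nu_{01},\boldsymbol\nu_{10}$;
- $\boldsymbol\pi_y,\boldsymbol\pi_{y'},\boldsymbol\nu_{y'}$, for each $d$ and $3\le t\le T-2$, where $y=(d,\dots,d)$ and $y'=(d,\dots,d,1-d)$ have length $t$.

The vectors in each list are free, apart from the normalization of $\pi$. Their dimensions are at least eight and four, respectively. So the requirement holds generically.

Consider another structure with the same law of $(Y,D)$, rates $(\tilde P_t,\tilde Q_t)$ and trends $u$. Put $Z_t=(D_t-\tilde P_t)/(\tilde Q_t-\tilde P_t)$. The assumptions for that structure give, for every $g$,
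$$\mathrm E[(\Delta Y_t-u_{t,1})\,Z_1\cdots Z_t\,g(D_{t+1},\dots,D_T)]=0.$$
The same holds with $u_{t,0}$ and the factors $1-Z_s$.

Under the true structure, $\mathrm E[Z_t\mid D^*]=a_t+(b_t-a_t)D_t^*$ for some $a_t<b_t$. Moreover, $g$ can be chosen so that $\mathrm E[g\mid D^*]$ is the indicator of any given future path $z$. Each display therefore yields a linear relation among the vectors above.

For $t=2$, the coefficients of $\boldsymbol\nu_{01}$ and $\boldsymbol\nu_{10}$ give
$$a_1b_2=b_1a_2=(1-a_1)(1-b_2)=(1-b_1)(1-a_2)=0.$$
If $a_1\ne0$, then successively $b_2=0$, $a_1=1$, $b_1>1$ and $a_2=0$. This contradicts $a_2<b_2$. So $a_1=0$, which implies $a_2=0$ and $b_1=b_2=1$.

Now let $3\le t\le T-2$, and suppose $(a_s,b_s)=(0,1)$ for all $s<t$. The relation at $t$ involves only the second list. The coefficient of $\boldsymbol\nu_{y'}$ is $a_t$ for $d=1$ and $1-b_t$ for $d=0$. Hence $(a_t,b_t)=(0,1)$.

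Thus the rates agree up to period $T-2$. In both structures, products of the $Z_s$ and $1-Z_s$ are then conditionally unbiased for the indicators of true paths up to $T-2$. The trends and effects follow as in Proposition 1. ∎

**Proof of Proposition 5.** *Step 1: constructing an equivalent structure.* Suppose $(\ell,u)$ solves (8) for all $(t,d,S)$ and $\ell$ is sufficiently close to $\iota$. In the common-rate model, suppose also that $\ell=e_{a,1}$. We construct a structure with the same law of $(Y,D)$ and with effects
$$\tilde\theta_{f,t,d}=\frac{\mathrm E[(Y_t-Y_{f-1})\,C_\ell\bar h_{f,d}(D^*)]}{\mathrm E[C_\ell\bar h_{f,d}(D^*)]}-\sum_{s=f}^tu_{s,d}.\tag{13}$$

By (6), the equation $\ell\star\tilde m=m$ has a unique solution $\tilde m$, which tends to $m$ as $\ell\to\iota$. It is the moment functional of an admissible law of error rates:

- In the common-rate model, $\tilde m=e_{(P-aQ)/(1-a),\,Q}$.
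- In the unit-specific model, add to the density, on the disc, the polynomial of degree at most $T$ whose moments over the disc are $\tilde m-m$. It exists because the Gram matrix of the monomials is invertible, and it is small when $\ell$ is close to $\iota$.

Let $1_x$ be the indicator of the path $x$ and $W=(1,\Delta Y^\top)^\top$. Define
$$K(z|x)=C_m1_z(x),\qquad \tilde K(z|x)=C_{\tilde m}1_z(x),$$
$$M(x)=\mathrm E[W1_x(D^*)],\qquad \tilde M(x)=\mathrm E[W\,C_\ell1_x(D^*)].$$
Since $C_\ell C_{\tilde m}=C_m$, the vectors $\epsilon_{x,z}=\tilde K(z|x)\tilde M(x)-K(z|x)M(x)$ sum to zero over $x$. They tend to zero as $\ell\to\iota$.

By regularity, $K>0$ and the posterior $\rho(x|y,z)=\Pr(D^*=x\mid\Delta Y=y,D=z)$ is positive and continuous in $y$. Also, $\Gamma_z=\mathrm E[WW^\top1\{\|\Delta Y\|\le1,D=z\}]$ is positive definite. For $\ell$ close to $\iota$,
$$\tilde\rho(x|y,z)=\rho(x|y,z)+1\{\|y\|\le1\}\,(1,y^\top)\,\Gamma_z^{-1}\epsilon_{x,z}$$
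is therefore a probability distribution over $x$. By continuity, the required closeness is locally uniform in $\eta$.

Draw $\tilde D^*$ from $\tilde\rho(\cdot\,|\Delta Y,D)$, leaving $(Y,D)$ unchanged. By construction,
$$\mathrm E[W1\{\tilde D^*=x,D=z\}]=\tilde K(z|x)\,\tilde M(x).$$
So $\tilde D^*$ has full support, $D$ given $\tilde D^*$ has law $\tilde K$, and part 3 of Assumption 4 holds. Next, draw $(\tilde P,\tilde Q)$ from its conditional law given $(\tilde D^*,D)$ under the new reporting model. This gives parts 1 and 2.

By (8), $\mathrm E[\Delta Y_t\mid\tilde D^*]=u_{t,d}$ on $\{\tilde D_1^*=\dots=\tilde D_t^*=d\}$. Let $\tilde F$ be the first switch of $\tilde D^*$. For $t\ge\tilde F$, set the status-quo potential outcome equal to $Y_{\tilde F-1}+\sum_{s=\tilde F}^tu_{s,\tilde D_1^*}$. Set every other period-$t$ potential outcome equal to $Y_t$. Assumptions 1 and 2 then hold with trends $u$, and (13) follows.

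*Step 2: parts (i) and (ii).* For any $\ell$ near $\iota$, the equations (8) with $t=T$ can be met by the choice of $u_{T,d}$. Take $\ell=e_{a,1}$ with $a\ne0$ small. For $d=0$, equation (10) holds with $u_0=\mu_0$. By (13),
$$\tilde\theta_{2,2,0}=\frac{\pi_{01}}{\pi_{01}+a\,\pi_{00}}\;\theta_{2,2,0}.$$
For $T=2$, no further equation is needed, which proves (i).

For $T=3$, we also need (10) for $d=1$. The vectors now lie in $\mathbb R^2$, and the one in parentheses is nonzero for small $a$. So a suitable $u_1$ exists if $R(a,1)=0$.

Choose $\eta_0$ with $\pi>0$, $\mu_0=\mu_1=0$, $[v_2,v_3]\ne0$, $v_4=v_2$ and $\theta_{2,2,0}\ne0$. This is possible because $v_4$, and its split between joiners and leavers, are free. At $\eta_0$,
$$R(a,1)=a\big([v_2,v_1]\,a+[v_2,v_3]\big)$$
has a simple root at zero. By the implicit function theorem, nearby $\eta$ have a root $a(\eta)$ that tends to zero as $\eta\to\eta_0$. This root is nonzero wherever $[v_4-\mu_1v_3,v_2]\ne0$. That condition holds on a nonempty open subset of every neighborhood of $\eta_0$, which proves (ii).

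*Step 3: part (iii).* Take $\ell=(1-\varepsilon)\iota+\varepsilon e_{1,0}$ with $\varepsilon>0$ small. Then $C_\ell h(x)=(1-\varepsilon)h(x)+\varepsilon h(\mathbf 1-x)$. The map $x\mapsto\mathbf 1-x$ exchanges the two kinds of stayers. Since their trends coincide, (8) holds with $u=\mu$. By (13),
$$\tilde\theta_{2,2,0}=\frac{(1-\varepsilon)\pi_{01}\theta_{2,2,0}+\varepsilon\pi_{10}\theta_{2,2,1}}{(1-\varepsilon)\pi_{01}+\varepsilon\pi_{10}}\ne\theta_{2,2,0}.$$

*Step 4: part (iv).* Let $N=\sum_tD_t^*$. Consider the $T\times(T+1)$ matrix with entries $\mathrm E[\xi\,1\{N=j\}]$, for $\xi\in\{1,\Delta Y_2,\dots,\Delta Y_T\}$ and $j=0,\dots,T$. It generically has rank $T$. To see this, take $\pi>0$ and $\mu=0$, and let $\nu_t$ be a unit mass at a path with $x_1\ne x_2$ and $t-1$ ones.

Generically, therefore, there is a function $\gamma$ with
$$\mathrm E[\gamma(N)]=0,\qquad \mathrm E[\Delta Y_t\,\gamma(N)]=0\ \ (2\le t<T),\qquad \mathrm E[\Delta Y_T\,\gamma(N)]=1.$$
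Let $\ell$ agree with $\iota$ below degree $T$, and let $(\ell-\iota)[p^{T-j}q^j]=\varepsilon\gamma(j)$. Then $C_\ell h(D^*)-h(D^*)$ equals $\varepsilon\gamma(N)$ times the coefficient of $x_1\cdots x_T$ in $h$.

Hence (8) holds with $u_{t,d}=\mu_{t,d}$ for $t<T$. At $t=T$, it is solved by
$$u_{T,0}=\mu_{T,0}+\frac{(-1)^T\varepsilon}{\pi(0,\dots,0)},\qquad u_{T,1}=\mu_{T,1}+\frac{\varepsilon}{\pi(1,\dots,1)}.$$
Since $\bar h_{2,0}$ has degree $2<T$, the ratio in (13) is unchanged. So $\tilde\theta_{2,T,0}\ne\theta_{2,T,0}$ for small $\varepsilon\neq0$. ∎

**Proof of Proposition 6.** We use a standard GMM result (Hansen, 1982; Newey and McFadden, 1994, Theorems 2.6 and 3.4). Suppose that:

- the data are i.i.d., and $\mathrm E[\psi(\beta)]$ has a unique zero $\beta^\circ$, interior to the compact set $\mathcal B$;
- $\psi$ is continuously differentiable, and $\sup_\beta\|\psi\|^2$ and $\sup_\beta\|\partial\psi/\partial\beta^\top\|$ are integrable;
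- $G$ has full column rank and $\Omega$ is nonsingular.

Then $\hat\beta$ is asymptotically linear with influence function $-(G^\top\Omega^{-1}G)^{-1}G^\top\Omega^{-1}\psi(\beta^\circ)$, and the test statistic has the stated limit.

Uniqueness follows from Propositions 2 and 3. Integrability holds because $\psi$ is polynomial in $\beta$ and affine in $\Delta Y$, and $D$ takes finitely many values. It remains to check $\Omega$ and $G$.

*Step 1: the variance.* A linear combination of the entries of $\psi(\beta^\circ)$, with coefficients $\kappa_{t,d,S}$, equals $\sum_t\Delta Y_t\,C_{\omega^\circ}g_t(D)$ plus a function of $D$. Here $g_t=\sum_{d,S}\kappa_{t,d,S}h_{t,d,S}$. If its variance is zero, Assumption 6 gives $C_{\omega^\circ}g_t(D)=0$ almost surely for every $t$. Conditioning on $D^*$ and using Assumption 3, we get $g_t=0$. For fixed $t$ the $h_{t,d,S}$ are linearly independent, so $\kappa=0$.

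*Step 2: the Jacobian.* The map $\omega\mapsto\ell$ is an invertible linear change of parameters in both models. We may therefore differentiate (8) at $(\iota,\mu)$. Let dots denote a direction in which all derivatives vanish.

In the common-rate model, write $\ell=e_{a,b}$. Since $c_d(1)=0$ at the true value, differentiating (9) is the same as differentiating (10). This gives
$$\dot a\,(v_4-\mu_1v_3)=\dot u_1v_2,\qquad -\dot b\,(v_4-\mu_0v_3)=\dot u_0v_1.$$
Under (a), the two vectors in each equation are independent. Under (b) they are independent too, because the outer coefficients of $R$ are nonzero. So $\dot a=\dot b=\dot u_0=\dot u_1=0$.

In the unit-specific model, $\dot\ell[1]=0$, and (9) holds for the derivatives $\dot c_d$. Step 1 of the proof of Proposition 3 then gives (11) for $\dot c_d$. The fourth coordinate of $\dot c_d(g)$ is $\dot\ell[gX_{d,1}]$, so (12) holds for $g\mapsto\dot\ell[\delta g]$ with some constants $\alpha_1,\alpha_2$.

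The second coordinate of $\dot c_1(\delta)$ is $-\dot u_1$. The first coordinate of $\dot c_0(\delta)$ is $-\dot u_0$, and that of $\dot c_1(\delta)$ is $(\mu_0-\mu_1)\alpha_2$. Hence $\dot u_0=\dot u_1=\alpha_2=0$.

It follows that $\dot\ell$ satisfies the linear equations (8) at $t=2$ with $u=\mu$. Step 3 of the same proof gives $\dot\ell=\alpha_1\iota$ up to degree three, and $\dot\ell[1]=0$ gives $\alpha_1=0$. Step 4, with $\dot\ell$ in place of $\ell-\iota$, gives $\dot\ell=0$ up to degree $T-1$.

In both models, the equations with $S=\emptyset$ then give $\dot u_{t,d}=0$ for the remaining $t$. So $G$ has full column rank.

Finally, $\hat\theta_{f,t,d}$ is a smooth function of $\hat\beta$ and of finitely many sample means with finite variance. Its denominator has a positive limit by Assumption 3. The delta method yields the influence function $\varphi$. ∎
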